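\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hF}{\hat{F}}

\title{Dynamical, nonlinear and dissipative tides in binary inspirals\\
at next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the effective field theory for extended objects, we derive the gravitational wave flux of a quasi-circular binary through relative 2.5 post-Newtonian (PN) order, for any mass ratio and any conservative worldline operator built from the electric quadrupolar tidal field and its time derivatives. On a circular orbit every such operator acts as a combination of four sources: a mass shift, a spin and two rigid quadrupoles. Published results for point masses, spinning bodies and static tides determine the radiation from all four, so no new Feynman diagram is needed. The phase shifts due to the dynamical and quadratic Love numbers were known at their leading 8PN order. We obtain their 9, 9.5, 10 and 10.5PN terms in closed form. We also give the flux for a frequency-dependent response below resonance, and the phase due to tidal dissipation through relative 2PN order, including the secular growth of the mass and spin. For two equal neutron stars near 1\,kHz, the new terms raise the dynamical and quadratic phase shifts by about $20\%$ and $60\%$.
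\end{abstract}

\section{Introduction}

Since the observation of GW170817 \cite{GW170817}, gravitational waves (GWs) have been a probe of the interior of neutron stars (NSs). The information is carried mainly by the phase of the late inspiral. In the effective field theory (EFT) for extended objects \cite{GR1,GR2} it is encoded in the coefficients of worldline operators, and to measure a coefficient one must know accurately the phase that it multiplies.

Mart\'inez and Weltman \cite{MW} used this framework to evolve binaries numerically with a spin-induced quadrupole, static and dynamical tides, and dissipation. They kept each effect at Newtonian order, ranked the resulting phase shifts, and argued that an accuracy of $10^{-4}$ radians is needed to constrain all of them. Relativistic corrections to these effects were left open.

For two of the effects those corrections are now known. The spin-induced quadrupole has been computed to next-to-next-to-leading order (NNLO, or relative 2PN) \cite{CPY}, and static tides to relative 2.5PN order \cite{FH,VFH,HFB1,HFB2,MMPS,DHB}. The others lag behind. For dynamical tides the conservative dynamics is known to high order \cite{SHBT,M2PN,M3PN}, but the radiation has been treated at Newtonian order \cite{FH,SH}, or approximately, by rescaling the static waveform with an effective Love number \cite{DH}. The phase due to the dynamical Love number is therefore available at its leading 8PN order \cite{SH,Apo}. The same holds for the quadratic Love number \cite{Yu,Pani}. A recent analysis based on these two leading terms finds that they can bias measurements with third generation detectors \cite{Val}. For comparable masses and non-spinning bodies, the dissipative phase has been computed to relative 1PN order \cite{RHY,HRY,BHY}.

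In this work we bring dynamical and nonlinear tides to relative 2.5PN order, and dissipation to relative 2PN order. Several ingredients are borrowed. The evaluation of tidal operators on the point-mass solution is due to Bini, Damour and Faye \cite{BDF}. Redshifts and precession frequencies are related to the binding energy by the first law of binary mechanics \cite{LBW,BBL}, and the tidal eigenvalues were studied as invariants in \cite{Dolan}. Steinhoff et al.\ \cite{SHBT} identified the roles of redshift, frame dragging and tidal spin in the Hamiltonian of dynamical tides, and used the analogy with spin-induced quadrupoles. What we add is that the \emph{radiation} from all electric quadrupolar operators is governed by four functions of frequency, and that existing calculations fix all four.

In section \ref{sec:eft} we derive this reduction, match the four functions, and add tails and dissipation. In section \ref{sec:phase} we extract the phase and estimate its size. In section \ref{sec:tests} we test the results against independent calculations, and in section \ref{sec:disc} we discuss their scope.

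\section{Effective theory for tidally deformed objects}
\label{sec:eft}

We set $G=c=M=1$, with $M=m_1+m_2$, and define
\begin{equation}
X=m_1,\qquad Y=1-X,\qquad \nu=XY,\qquad \Delta=X-Y,\qquad x=\Omega^{2/3},
\end{equation}
where $\Omega$ is the orbital frequency. The total energy is $E$ and the GW flux is $F=F_N\hF$, with $F_N=\frac{32}{5}\nu^2x^5$. We work to first order in the finite-size coefficients. It is then enough to deform body 1, since the contribution of body 2 follows from $X\leftrightarrow Y$.

The action of a non-spinning body is $\int\dd\tau\,(-m_1+L)$. We allow $L$ to be any scalar, even under parity and time reversal, built from the tidal field $E_{ab}=C_{a0b0}$ and its proper time derivatives in a Fermi--Walker frame. The first operators are
\begin{equation}
L=\frac{n_E}{4}E_{ab}E_{ab}+\frac{n_E'}{4}\dot E_{ab}\dot E_{ab}-\frac{n_3}{6}E_{ab}E_{bc}E_{ca}+\dots
\label{eq:L}
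\end{equation}
With dissipation included, the induced quadrupole is
\begin{equation}
Q_{ab}=-n_EE_{ab}+\eta_E\dot E_{ab}+n_E'\ddot E_{ab}+n_3E_{c\langle a}E_{b\rangle c}+\dots
\end{equation}
The static, dissipative and dynamical coefficients $n_E$, $\eta_E$ and $n_E'$ are normalized as in the equations of motion of \cite{MW}, and $n_3$ is the quadratic Love coefficient. Fields on the worldline are defined by dimensional regularization, in which they can be multiplied and varied like smooth fields \cite{BDF}. Renormalization of the tidal sector begins at relative 3PN order \cite{M3PN}, beyond our accuracy.

\subsection{Stellar dynamics on circular orbits}

The perturbation of the metric and worldlines caused by $L$ solves the linearized point-mass equations. Its source is the first variation of $\int\dd\tau L$, evaluated on the point-mass solution. Two operators with the same first variation therefore give the same perturbed circular orbit at given $\Omega$, and the same radiation.

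The point-mass solution is symmetric under reflection in the orbital plane. By parity the first variation vanishes for reflection-odd perturbations, so we need only consider symmetric configurations. For these, the normal $\ell$ to the plane is a Fermi--Walker transported eigenvector of $E_{ab}$, and
\begin{equation}
E_{ab}=A\left[\ell\ell-\tfrac12(e_1e_1+e_2e_2)\right]_{ab}+\tfrac32B\,[e_2e_2-e_1e_1]_{ab}.
\label{eq:E}
\end{equation}
At Newtonian order $e_1$ is radial and $A=B=m_2/r^3$. Since $B\neq0$, the angle $\theta$ between $e_1$ and the Fermi--Walker frame depends smoothly on the configuration. By rotational invariance, $L$ is a function of $A$, $B$, $w=\dd\theta/\dd\tau$ and their derivatives. Let $\cL(A,B,w)$ be its value when those derivatives vanish. For eq.~(\ref{eq:L}),
\begin{equation}
\cL=\tfrac38n_E(A^2+3B^2)+\tfrac92n_E'w^2B^2+\tfrac18n_3A(9B^2-A^2).
\label{eq:cL}
\end{equation}

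On a circular orbit $A$, $B$ and $w$ are constant, and so is every partial derivative of $L$. Moreover $\delta\dot A=\dd(\delta A)/\dd\tau$ there, because $\dot A=0$. The terms in $\delta\dot A$, $\delta\dot B$, $\delta\dot w$ and higher derivatives are thus total derivatives. Using $\delta w\,\dd\tau=\delta(\dd\theta)-w\,\delta(\dd\tau)$, we are left with
\begin{equation}
\delta\!\int\!\dd\tau L=-(w\cL_w-\cL)\,\delta\!\int\!\dd\tau+\cL_w\,\delta\!\int\!\dd\theta+\cL_A\!\int\!\dd\tau\,\delta A+\cL_B\!\int\!\dd\tau\,\delta B ,
\label{eq:var}
\end{equation}
where subscripts on $\cL$ denote partial derivatives.

The four functionals on the right do not depend on $L$. The first is the source of a mass shift $\delta m=w\cL_w-\cL$. The second is the source of an aligned spin $S=\cL_w$. Indeed, $S\int\dd\theta$ is the pole-dipole action for a body frame orthogonal to the four-velocity, and another choice of axes in the plane changes it by a boundary term. The last two are the sources of an axisymmetric and a corotating quadrupole. By linearity, the change of the flux at fixed $\Omega$ is
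\begin{equation}
\boxed{\;\delta\hF=\frac{1}{\nu x}\Big[(w\cL_w-\cL)\,g_m+w\cL_w\,g_S+A\cL_A\,g_A+B\cL_B\,g_B\Big],\;}
\label{eq:flux}
\end{equation}
with four functions $g_i(x,X)$ that are the same for every operator.

For the energy, recall that on a circular orbit $E-\Omega J$ is minus the Fokker Lagrangian, with $J$ the total angular momentum. It is stationary at fixed $\Omega$, and its derivative with respect to $\Omega$ is $-J$. Its first order change is therefore $-z\cL$, where $z=\dd\tau/\dd t$ is the redshift \cite{BDF,LBW}. Hence
\begin{equation}
\delta E=(\Omega\partial_\Omega-1)(z\cL),\qquad \Omega\partial_\Omega=\tfrac23x\partial_x .
\label{eq:energy}
\end{equation}
The cases $\cL=-\delta m$ and $\cL=Sw$ give the first law relations \cite{LBW,BBL}
\begin{equation}
\partial_{m_1}E=(1-\Omega\partial_\Omega)z,\qquad \partial_SE=(\Omega\partial_\Omega-1)(zw).
\label{eq:firstlaw}
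\end{equation}
Mass derivatives are taken at fixed $m_2$ and $\Omega$, before setting $M=1$.

\subsection{Post-Newtonian input}

We use the following published results, rewritten in terms of $X$. For point masses \cite{Blanchet},
\begin{align}
E={}&1-\frac{\nu x}{2}\Big[1-\frac{9+\nu}{12}x-\Big(\frac{27}{8}-\frac{19\nu}{8}+\frac{\nu^2}{24}\Big)x^2\Big],\\
\hF={}&1-\Big(\frac{1247}{336}+\frac{35\nu}{12}\Big)x+4\pi x^{3/2}
-\Big(\frac{44711}{9072}-\frac{9271\nu}{504}-\frac{65\nu^2}{18}\Big)x^2\nonumber\\
&-\Big(\frac{8191}{672}+\frac{583\nu}{24}\Big)\pi x^{5/2}.
\end{align}
In the remaining inputs we omit the tails, which are derived in section \ref{sec:tails}. An aligned spin $S$ on body 1 contributes \cite{Blanchet,CPY}
\begin{align}
\delta E&=-\tfrac12YSx^{5/2}\big[2+\tfrac23X+(3+\tfrac53X+\tfrac{29}{9}X^2+\tfrac19X^3)x\big],\label{eq:ES}\\
\delta\hF&=-(S/X)x^{3/2}\big[\tfrac54+\tfrac32X+(\tfrac{13}{16}-\tfrac{63}{8}X+\tfrac{73}{36}X^2+\tfrac{157}{18}X^3)x\big].\label{eq:FS}
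\end{align}

The spin-induced quadrupole of an aligned spin has $L=qA/2$, with $q=C_{ES^2}S^2/m_1$, so eq.~(\ref{eq:var}) applies to it as well. The terms proportional to $C_{ES^2}^{(1)}$ in \cite{CPY} are $\delta\hF=(q/X)x^2K$ and
\begin{align}
\delta E={}&\tfrac12Yqx^3\big[1+(\tfrac52+\tfrac52X+\tfrac56X^2)x
+(\tfrac{63}{8}+\tfrac{77}{24}X+\tfrac{17}{2}X^2+\tfrac{133}{36}X^3+\tfrac{7}{72}X^4)x^2\big],\label{eq:Eq}\\
K={}&2+(-\tfrac{279}{56}-\tfrac{45}{8}X+\tfrac{43}{4}X^2)x\nonumber\\
&+(-\tfrac{74911}{4536}+\tfrac{46801}{1008}X-\tfrac{44117}{1008}X^2-\tfrac{1735}{72}X^3+27X^4)x^2 .
\end{align}

For static tides we take the energy of \cite{BDF,HFB1} and the flux of \cite{HFB2}, as corrected in \cite{MMPS,DHB}. They are $\delta\hF=(n_E/X)x^5T$ and
\begin{align}
\delta E={}&n_EY^2x^6\big[\tfrac92+\tfrac{11}{4}(3+2X+3X^2)x\nonumber\\
&\qquad\quad+\tfrac{13}{2}(\tfrac{51}{8}+\tfrac{33}{4}X+\tfrac{83}{21}X^2+\tfrac{17}{6}X^3+\tfrac78X^4)x^2\big],\label{eq:En}\\
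T={}&18-12X+(-\tfrac{176}{7}-\tfrac{1803}{28}X+\tfrac{643}{4}X^2-\tfrac{155}{2}X^3)x\nonumber\\
&+(-\tfrac{302669}{1512}+\tfrac{1939495}{3024}X-\tfrac{55691}{112}X^2-\tfrac{49073}{168}X^3+\tfrac{14591}{24}X^4-\tfrac{965}{4}X^5)x^2 .
\end{align}

\subsection{The matching of the four functions}

Write $A=Yx^3a$, $B=Yx^3b$ and $w=\Omega\hat w$. Through 2PN order $z$, $\hat w$, $a$ and $b$ are power series in $x$ that start with 1. Eq.~(\ref{eq:firstlaw}) determines $z$ and $zw$. Eq.~(\ref{eq:energy}) determines $za$ from (\ref{eq:Eq}), and $z(a^2+3b^2)$ from (\ref{eq:En}). We find
\begin{align}
z&=1-(\tfrac32-2X+\tfrac12X^2)x+(-\tfrac98+\tfrac12X+\tfrac{13}{12}X^2-\tfrac23X^3+\tfrac{5}{24}X^4)x^2,\nonumber\\
\hat w&=1-\nu x-(\tfrac32\nu-\tfrac13\nu^2)x^2,\nonumber\\
a&=1+(3-\tfrac12X+X^2)x+(9-\tfrac{47}{8}X+\tfrac{551}{84}X^2+\tfrac13X^4)x^2,\nonumber\\
b&=1+(1-\tfrac12X+X^2)x+(3+\tfrac{25}{8}X+\tfrac{53}{28}X^2+\tfrac13X^4)x^2.
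\label{eq:inv}
\end{align}

Next we apply eq.~(\ref{eq:flux}) to a mass shift, a spin, the spin-induced quadrupole and the static tide, in that order. The resulting system is triangular:
\begin{equation}
\begin{gathered}
g_m=\frac{\nu x}{F_N}\partial_{m_1}F,\qquad g_S=\frac{\nu x}{w}\partial_S\hF,\qquad a(g_A-g_m)=2K,\\
a^2(2g_A-g_m)+3b^2(2g_B-g_m)=\frac{8T}{3Y}.
\end{gathered}
\end{equation}
Its solution, without tails, is
\begin{align}
g_m={}&Y\big[(2-\tfrac23X)x-(\tfrac{1247}{168}+\tfrac{35}{4}X-\tfrac{175}{12}X^2+\tfrac{35}{6}X^3)x^2\big],\nonumber\\
g_S={}&-Y\big[(\tfrac54+\tfrac32X)x+(\tfrac{13}{16}-\tfrac{53}{8}X+\tfrac{41}{18}X^2+\tfrac{65}{9}X^3)x^2\big],\nonumber\\
g_A={}&4+(-\tfrac{559}{28}-\tfrac{143}{12}X+\tfrac{109}{6}X^2)x\nonumber\\
&+(-\tfrac{47897}{4536}+\tfrac{66427}{504}X-\tfrac{31651}{252}X^2-\tfrac{911}{18}X^3+41X^4)x^2,\nonumber\\
Yg_B={}&\tfrac{20}{3}-4X+(-\tfrac{6179}{252}-\tfrac{656}{63}X+\tfrac{1523}{36}X^2-\tfrac{109}{6}X^3)x\nonumber\\
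&+(-\tfrac{363311}{4536}+\tfrac{63811}{252}X-\tfrac{131645}{504}X^2+\tfrac{3527}{756}X^3+\tfrac{229}{2}X^4-41X^5)x^2 .
\label{eq:g}
\end{align}
The functions $g_m$ and $g_S$ start at order $x$, which is why next-to-leading input is enough for them.

\subsection{Tails}
\label{sec:tails}

Through 2.5PN order, tails multiply the flux in each mode $(l,m)$ by $1+2\pi|m|E\Omega$. The other half-integer terms are odd under time reversal and drop out of the circular flux \cite{Blanchet,HFB2}. At order $x$ the only modes with $|m|\neq2$ are $(3,3)$, $(3,1)$ and $(2,1)$, so
\begin{equation}
\hF_{\rm tail}=4\pi x^{3/2}E\Big[\hF_{\rm inst}+\tfrac12(\hF_{33}-\hF_{31}-\hF_{21})\Big].
\label{eq:tail}
\end{equation}
These three modes are needed only at Newtonian order.

Define $(\alpha,\beta,\sigma)=(A\cL_A,B\cL_B,w\cL_w)/(\nu x)$. Since $A,B\propto r^{-3}$, radial force balance at fixed $\Omega$ gives $\delta r/r=\alpha+\beta$, and eq.~(\ref{eq:energy}) gives $\delta E=\delta m+2\nu x(\alpha+\beta)$. Writing the last two terms of eq.~(\ref{eq:var}) as $-\frac12\int\dd\tau\,Q_{ab}\delta E_{ab}$, we read off
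\begin{equation}
Q_{11}=\tfrac23(\cL_A+\cL_B),\qquad Q_{22}=\tfrac23(\cL_A-\cL_B),\qquad Q_{\ell\ell}=-\tfrac43\cL_A .
\end{equation}
Normalize the $(3,3)$, $(3,1)$ and $(2,1)$ moments so that each equals $-\nu\Delta r^3$ for point masses. Expanding the Newtonian multipole integrals about the center of body 1, which lies at distance $Yr$ from the origin, adds to them respectively
\[
3Yr(Q_{11}-Q_{22}),\quad Yr(3Q_{11}+Q_{22}-4Q_{\ell\ell}),\quad Yr\big(\tfrac32Q_{11}-\tfrac12Q_{22}-Q_{\ell\ell}+\tfrac32S/\Omega\big).
\]
With $I=-\Delta(1+3\alpha+3\beta)$, the mode fluxes are then
\begin{equation}
\begin{gathered}
\hF_{33}=\tfrac{1215}{896}x\,(I+4\beta)^2,\qquad
\hF_{31}=\tfrac{1}{8064}x\,(I+8\alpha+\tfrac43\beta)^2,\\
\hF_{21}=\tfrac{1}{36}x\,(I+2\alpha+\tfrac43\beta+\tfrac32Y\sigma)^2 .
\end{gathered}
\label{eq:modes}
\end{equation}
Linearizing eq.~(\ref{eq:tail}), we see that tails are included by the replacement
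\begin{equation}
g_i\to g_i+4\pi x^{3/2}\big[(1-\tfrac12\nu x)g_i+x\,d_i\big],
\label{eq:gtail}
\end{equation}
truncated at order $x^{5/2}$, where
\begin{equation}
d_m=\nu,\quad d_S=\tfrac{1}{24}Y\Delta,\quad
d_A=2\nu+\tfrac{255}{64}\Delta^2+\tfrac{19}{336}\Delta,\quad
d_B=2\nu+\tfrac{255}{64}\Delta^2-\tfrac{905}{168}\Delta .
\end{equation}

Eqs.~(\ref{eq:flux}), (\ref{eq:energy}), (\ref{eq:inv}), (\ref{eq:g}) and (\ref{eq:gtail}) give the energy and flux for every $L$ through relative 2.5PN order.

As an example, consider a linear response $Q_{ab}(\omega)=-\lambda(\omega)E_{ab}(\omega)$ with $\lambda=n_E+n_E'\omega^2+\dots$ even in $\omega$. The second term of eq.~(\ref{eq:E}) oscillates at frequency $2w$, so $\cL=\frac38[\lambda(0)A^2+3\lambda(2w)B^2]$ and
\begin{equation}
\delta\hF=\frac{3Yx^5}{8X}\Big\{\lambda(0)\,a^2(2g_A-g_m)+3b^2\big[\lambda\,(2g_B-g_m)+\omega\partial_\omega\lambda\,(g_m+g_S)\big]_{\omega=2w}\Big\}.
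\label{eq:lambda}
\end{equation}
This holds at every order in $\omega^2$, and hence wherever the series for $\lambda$ converges, that is, below the lowest mode of the response. The term in $\partial_\omega\lambda$ is due to the energy and spin stored in the tide.

\subsection{Dissipation}

A lagging quadrupole changes the mass and spin of the body at the rates $\dd m_1/\dd\tau=\frac12Q_{ab}\dot E_{ab}$ and $\dd S_a/\dd\tau=-\epsilon_{abc}Q_{bd}E_{dc}$ \cite{Poisson,Saketh}. We assume that the absorbed energy stays in the body. For $Q_{ab}=\eta_E\dot E_{ab}=-3\eta_EwB\,[e_1e_2+e_2e_1]_{ab}$,
\begin{equation}
\frac{\dd S}{\dd t}=9\eta_E\,z\,wB^2,\qquad \frac{\dd m_1}{\dd t}=w\frac{\dd S}{\dd t}.
\label{eq:rates}
\end{equation}
The absorbed power is of order $\eta_Ex^4F_N$. The lagging quadrupole and the drifts that it causes also perturb the binding energy and the radiative moments directly. However, they do so by a fraction of order $Q/(\nu r^2)\sim\eta_Ex^{13/2}$, which is smaller by $x^{5/2}$. Through relative 2PN order the binary therefore moves along the circular orbits of point particles, with slowly varying $\Omega$, $m_1$ and $S$.

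Energy balance reads $\partial_\Omega E\,\dd\Omega+\partial_{m_1}E\,\dd m_1+\partial_SE\,\dd S=-F\dd t$. By eq.~(\ref{eq:firstlaw}), $w\,\partial_{m_1}E+\partial_SE=z\Omega\,\partial_\Omega w$. Thus
\begin{equation}
\partial_\Omega E\,\frac{\dd\Omega}{\dd t}=-F-H,\qquad H=9\eta_E\,z^2B^2\,w\,\Omega\partial_\Omega w ,
\label{eq:balance}
\end{equation}
where $E$ and $F$ are evaluated with the current mass and spin. Inserting eq.~(\ref{eq:inv}) gives $H=9\eta_EY^2x^9h$, with
\begin{equation}
h=1+(-1+\tfrac13X+\tfrac{11}{3}X^2)x+(1+\tfrac{107}{12}X-\tfrac{299}{252}X^2+\tfrac{40}{9}X^3+\tfrac{52}{9}X^4)x^2 .
\label{eq:h}
\end{equation}

\section{Waveform phase and observational signatures}
\label{sec:phase}

\subsection{Phase extraction}

In the stationary phase approximation, the phase at GW frequency $\Omega/\pi$ obeys $\dd^2\psi/\dd\Omega^2=2\,\dd t/\dd\Omega$. Let $R$ be the ratio of $\dd t/\dd\Omega$ to its Newtonian value. Without dissipation $R=-2\partial_xE/(\nu\hF)$, and for point masses
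\begin{align}
R={}&1+(\tfrac{743}{336}+\tfrac{11}{4}\nu)x-4\pi x^{3/2}+(\tfrac{3058673}{1016064}+\tfrac{5429}{1008}\nu+\tfrac{617}{144}\nu^2)x^2\nonumber\\
&-(\tfrac{7729}{672}-\tfrac{13}{8}\nu)\pi x^{5/2}.
\end{align}
We write each finite-size correction as $\delta R=-Cx^p\sum_k\rho_kx^k$. Integrating twice, and dropping a linear function of frequency,
\begin{equation}
\boxed{\;\delta\psi=-\frac{3C}{128\nu}\sum_k\frac{40\,\rho_k\,x^{p+k-5/2}}{(2p+2k-5)(2p+2k-8)}.\;}
\label{eq:psi}
\end{equation}
For $p+k=4$ the summand is replaced by $\frac{20}{3}\rho_kx^{3/2}\ln x$.

\subsubsection*{Dynamical and quadratic tides}

Both operators have $p=8$. For each we write $z\cL=\gamma\,C\nu x^9(1+u_1x+u_2x^2)$ and $\delta\hF=Cx^8f$, with $f=\sum_kf_kx^k$. Eqs.~(\ref{eq:cL}) and (\ref{eq:flux}) give
\begin{align}
n_E':&\quad C=\frac{4n_E'}{X},\quad \gamma=\tfrac98Y,\quad f=\gamma\,b^2\hat w^2(2g_B+2g_S+g_m),\\
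n_3:&\quad C=\frac{Yn_3}{X},\quad \gamma=Y,\quad f=\tfrac18\gamma\big[9ab^2(g_A+2g_B-g_m)-a^3(3g_A-g_m)\big].
\end{align}
The coefficients of integer order are listed in table \ref{tab:uf}. From eq.~(\ref{eq:gtail}), $f_{3/2}=4\pi f_0$ and $f_{5/2}=4\pi(f_1-\frac12\nu f_0+\gamma D)$. Here $D=2d_B+2d_S+d_m$ for $n_E'$, and $D=\frac34d_A+\frac94d_B-d_m$ for $n_3$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
$\begin{array}{cc|cccccc}
 & & 1 & X & X^2 & X^3 & X^4 & X^5\\ \hline
n_E' & u_1 & \frac12 & -1 & \frac72 & & & \\
 & u_2 & \frac{23}{8} & \frac{29}{4} & \frac{67}{14} & -\frac32 & \frac{133}{24} & \\
 & f_0 & 15 & -9 & & & & \\
 & f_1 & -\frac{1441}{56} & -\frac{626}{7} & \frac{1519}{8} & -81 & & \\
 & f_2 & -\frac{396863}{2016} & \frac{2481}{4} & -\frac{30053}{112} & -\frac{17629}{21} & \frac{34049}{32} & -\frac{5777}{16}\\ \hline
n_3 & u_1 & 3 & \frac12 & \frac52 & & & \\
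 & u_2 & \frac{81}{8} & \frac{79}{8} & \frac{431}{42} & \frac{37}{12} & \frac{65}{24} & \\
 & f_0 & 18 & -12 & & & & \\
 & f_1 & \frac{83}{7} & -\frac{7873}{84} & \frac{2237}{12} & -\frac{539}{6} & & \\
 & f_2 & -\frac{491335}{3024} & \frac{1313455}{3024} & -\frac{5483}{56} & -\frac{14945}{24} & \frac{9985}{12} & -\frac{980}{3}
\end{array}$
\caption{Energy and flux coefficients, as polynomials in $X$.}
\label{tab:uf}
\end{table}

Varying $R$ and using eq.~(\ref{eq:energy}), we have
\begin{equation}
\sum_k\rho_kx^k=\frac{2\gamma\,(45+\frac{170}{3}u_1x+\frac{209}{3}u_2x^2)+Rf}{\hF},
\end{equation}
with the point-mass $R$ and $\hF$ on the right. For the dynamical Love coefficient this gives
\begin{align}
\rho_0&=\tfrac34(155-147X),\qquad \rho_{3/2}=-4\pi\rho_0,\nonumber\\
\rho_1&=\tfrac{225177}{448}-\tfrac{147589}{448}X+37X^2-\tfrac{2895}{16}X^3,\nonumber\\
\rho_2&=\tfrac{3631265675}{1354752}-\tfrac{608378665}{451584}X+\tfrac{110007}{112}X^2-\tfrac{4697225}{2688}X^3-\tfrac{18393}{64}X^4-\tfrac{7659}{64}X^5,\nonumber\\
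\rho_{5/2}&=-\pi\big(\tfrac{2038557}{896}-\tfrac{378983}{128}X+\tfrac{327667}{112}X^2-\tfrac{66915}{32}X^3\big),
\label{eq:dyn}
\end{align}
and for the quadratic Love coefficient
\begin{align}
\rho_0&=6(18-17X),\qquad \rho_{3/2}=-4\pi\rho_0,\nonumber\\
\rho_1&=\tfrac{44379}{56}-\tfrac{70165}{168}X-\tfrac{3383}{12}X^2-\tfrac{128}{3}X^3,\nonumber\\
\rho_2&=\tfrac{25412699}{5292}-\tfrac{81413891}{56448}X-\tfrac{248527}{224}X^2-\tfrac{35335}{21}X^3-\tfrac{915}{4}X^4-\tfrac{125}{8}X^5,\nonumber\\
\rho_{5/2}&=-\pi\big(\tfrac{381751}{112}-\tfrac{1063157}{336}X+\tfrac{33677}{24}X^2-\tfrac{4244}{3}X^3\big).
\label{eq:quad}
\end{align}

\subsubsection*{Dissipative tides}

Here $p=4$ and $C=45\eta_E/(32X^2)$, so that $H/F_N=Cx^4h$. The masses in the waveform are those at infinite separation, where $S=0$. As in the black hole calculation of \cite{Saketh}, the accumulated mass and spin must be fed back into the phase. Integrating eq.~(\ref{eq:rates}) with $\dd t=5R\,\dd x/(64\nu x^5)$ gives
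\begin{equation}
\delta m_1=\frac{C\nu}{2}\int_0^x x^4\,zb^2\hat w^2R\,\dd x,\qquad
S=\frac{C\nu}{2}\int_0^x x^{5/2}\,zb^2\hat wR\,\dd x .
\end{equation}
By eq.~(\ref{eq:balance}),
\begin{equation}
\delta R=-Cx^4hR/\hF+R_m\,\delta m_1+R_S\,S .
\label{eq:dRdiss}
\end{equation}
The coefficients $R_m$ and $R_S$ are the mass and spin derivatives of $-\partial_\Omega E/F$, divided by its Newtonian value. From the point-mass input and eqs.~(\ref{eq:ES}) and (\ref{eq:FS}),
\begin{align}
\nu R_m&=-Y(1-\tfrac13X)-Y^2(\tfrac{743}{336}+\tfrac{11}{4}X^2)x,\\
XR_S&=x^{3/2}\big[\tfrac{25}{4}+\tfrac{19}{6}X+(\tfrac{8349}{224}+\tfrac{1249}{36}X+5X^2-\tfrac{17}{4}X^3)x\big].
\end{align}
The last two terms of eq.~(\ref{eq:dRdiss}) then add up to
\[
CYx^5\big[\tfrac{111}{140}+\tfrac{17}{35}X+(\tfrac{1431041}{211680}+\tfrac{1446197}{181440}X+\tfrac{18437}{15120}X^2-\tfrac{6037}{15120}X^3)x\big],
\]
so they already matter at relative 1PN order. Including the first term,
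\begin{align}
\rho_0&=1,\qquad \rho_1=\tfrac{3469}{840}+\tfrac{883}{140}X-\tfrac{53}{35}X^2,\qquad \rho_{3/2}=-8\pi,\nonumber\\
\rho_2&=\tfrac{92646911}{5080320}+\tfrac{37226137}{1270080}X+\tfrac{693149}{25920}X^2-\tfrac{2977}{315}X^3+\tfrac{1703}{945}X^4 .
\label{eq:diss}
\end{align}

\subsection{Comparison with earlier results}

The leading terms of eqs.~(\ref{eq:dyn}) and (\ref{eq:quad}) reproduce the 8PN phases of \cite{Apo,Pani}. In the notation of \cite{Val}, the dictionary is $n_E'=m_1^7\Lambda_{\rm dyn}$ and $n_3=6m_1^7\bar\zeta$. The leading term of eq.~(\ref{eq:diss}) is the 4PN phase of \cite{RHY}. At Newtonian order, eq.~(\ref{eq:lambda}) becomes $(x^5/X)[3Y\lambda(0)+(6+9Y)\lambda(2\Omega)]$, which for a single mode is the flux of \cite{FH}.

No finite-size or spin tail was used as input. Eq.~(\ref{eq:gtail}) predicts the spin-orbit tail $-\pi(\frac{31}{6}+\frac{17}{3}X)(S/X)x^3$, in agreement with \cite{CPY}. For static tides and equal masses it gives the relative phase coefficients $-\pi$ and $-2137\pi/546$ at 1.5PN and 2.5PN order, in agreement with \cite{HFB2}.

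One comparison is not settled. The 1PN dissipative flux of \cite{HRY}, as quoted in eq.~(40) of \cite{BHY}, reduces on circular orbits to the factor $1+(2-2X+3X^2)x$. It is defined as the loss rate of an orbital energy, not through eq.~(\ref{eq:balance}), and it coincides with $h$ only at $X=1$. We have not reconciled the two, and we do not claim that our $\rho_1$ agrees with that work. Instead we verify $h$ directly in section \ref{sec:tests}.

\subsection{Size of the corrections}

For equal masses, eq.~(\ref{eq:psi}) gives
\begin{align}
\delta\psi_{n_E'}&\propto x^{11/2}\,\big(1+3.59x-7.18x^{3/2}+16.09x^2-27.50x^{5/2}\big),\\
\delta\psi_{n_3}&\propto x^{11/2}\,\big(1+6.03x-7.18x^{3/2}+30.69x^2-46.65x^{5/2}\big),\\
\delta\psi_{\eta_E}&\propto x^{3/2}\,\big(\ln x+4.14x-8.38x^{3/2}+8.25x^2\big).
\end{align}
Two NSs of $1.35\,M_\odot$ reach $x=0.12$ at a GW frequency close to 1\,kHz. There the first two brackets equal $1.23$ and $1.63$. The fit quoted in \cite{Val} gives $n_E'/m_1^7\simeq6\times10^4$ for $n_E/m_1^5=400$. With this value the leading dynamical term of the two stars is $-0.17$ radians, and the corrections add $-0.04$ radians. This is far above the $10^{-4}$ radians discussed in \cite{MW}. These figures are indicative, since the series converge slowly at this frequency: the last terms of the two brackets are $-0.14$ and $-0.23$.

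\section{Analytic tests}
\label{sec:tests}

\subsubsection*{Extreme mass ratios}

Let $y=(m_2\Omega)^{2/3}$. At first order in $m_1/m_2$, eq.~(\ref{eq:inv}) shifts the eigenvalues $m_2^2E_{11}$ and $m_2^2E_{\ell\ell}$ by $m_1/m_2$ times $2y^3+2y^4-\frac{19}{4}y^5$ and $-y^3-\frac32y^4-\frac{23}{8}y^5$. These are the self-force results of \cite{Dolan}.

At $X=1$ we find $h=b^2=1+3x+\frac{398}{21}x^2$. This matches the $(2,2)$ horizon flux of a Schwarzschild black hole, which is proportional to $(1-2x)^2(1-3x)^{-1}(1+x+\frac{335}{84}x^2)^4$ \cite{Tar}.

As $Y\to0$, the function $g_B$ must describe interference between the wave of the central quadrupole and that of the orbiting particle. Indeed $Ybg_B\to\frac83(1-\frac{107}{42}x-\frac{2173}{1512}x^2)$, and the bracket is the test-mass $(2,2)$ amplitude without tails \cite{Blanchet}.

\subsubsection*{A direct calculation of the flux}

For $X\to0$ we can compute $g_A$, $g_B$ and $g_S$ at 1PN order without using $K$, $T$ or the spin-orbit flux. By reciprocity, the $(2,2)$ amplitude is proportional to the change of $z(m_1-\cL)$ at fixed $\Omega$ caused by a weak, regular, corotating vacuum perturbation with $l=m=2$.

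Measure lengths in units of $1/x$, and let $s$ be the cylindrical radius and $\phi$ the corotating azimuth. In the gauge where $g_{0i}$ is radial, the perturbed 1PN metric has $g_{00}=-e^{-2U}$ and $g_{ij}=(1+2U)\delta_{ij}$, with $U=x[1/r-\epsilon s^2\cos2\phi\,(1-\frac{22}{21}xr^2)]$. The helical Killing vector has squared norm $-z^2=-(1+2xV)$, where
\begin{equation}
V=-\frac1r-\frac{s^2}{2}+x\Big(\frac1{r^2}-\frac{s^2}{r}\Big)+\epsilon s^2\cos2\phi\Big[1+x\Big(s^2-\frac2r-\frac{22}{21}r^2\Big)\Big].
\end{equation}
The body sits at the stationary point $\phi=0$, $s=r=1-x+\epsilon(\frac23-\frac{88}{63}x)$. There the Killing identity gives $z^2[E_{ab}-w^2(\delta_{ab}-\ell_a\ell_b)]=\Omega^2V_{ab}$. The Hessian $V_{ab}$ is taken in an orthonormal frame of the metric $(1+2U)\dd\mathbf{x}^2+xs^4\dd\phi^2$. Using $E_{aa}=0$, the terms linear in $\epsilon$ are
\[
\frac{\delta z}{z}=\epsilon x(1-\tfrac{22}{21}x),\quad
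\frac{\delta A}{A}=\epsilon(-2+\tfrac{128}{21}x),\quad
\frac{\delta B}{B}=\epsilon(-\tfrac{10}{3}+\tfrac{176}{21}x),\quad
\frac{\delta(zw)}{zw}=\tfrac23\epsilon x .
\]
The first gives $\delta z\propto1-\frac{107}{42}x$, the correct point-mass amplitude. Multiplying the others by $-2x(1-\frac{107}{21}x)\,z/\delta z$ gives the $(2,2)$ parts of $g_A$, $g_B$ and $g_S$. Adding the modes of eq.~(\ref{eq:modes}),
\begin{align*}
g_A&=4-\tfrac{596}{21}x+\tfrac{101}{12}x=4-\tfrac{559}{28}x,\\
g_B&=\tfrac{20}{3}-\tfrac{2756}{63}x+\tfrac{1615}{84}x=\tfrac{20}{3}-\tfrac{6179}{252}x,\\
g_S&=-\tfrac43x+\tfrac1{12}x=-\tfrac54x .
\end{align*}
All three agree with eq.~(\ref{eq:g}).

\subsubsection*{Dissipation from the equations of motion}

For a corotating quadrupole whose only component is $Q_{12}=-3\eta_EwB$, the 1PN relative acceleration of Vines and Flanagan \cite{VF} has the tangential part
\[
\frac{3Q_{12}}{Xr^4}\big[1-(\tfrac{15}{2}-3X+\tfrac32X^2)x\big],\qquad \frac1r=x\big[1+(1-\tfrac13\nu)x\big].
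\]
Multiplying by $\partial E/\partial v=\nu r\Omega[1+(\frac92-\frac72\nu)x]$ gives a power loss $9\eta_EY^2x^9[1+(1-3X+5X^2)x]$. Part of this goes into changing the radius at fixed $\Omega$, by $\delta r/r=\frac13\delta m_1-(1/X-\frac13)\Omega S$, which corresponds to an energy $2\nu x\,\delta r/r$. Accounting for it adds $(\frac43\nu-2Y)x$ to the bracket. The result is $1+(-1+\frac13X+\frac{11}{3}X^2)x$, which confirms eq.~(\ref{eq:h}) at 1PN order for all mass ratios.

\section{Discussion}
\label{sec:disc}

We have shown that four functions govern the radiation from all conservative electric quadrupolar operators on circular orbits, and we have determined them through relative 2.5PN order. This extends the phases of the dynamical and quadratic Love numbers from 8PN to 10.5PN order, the same relative accuracy as for static tides. Operators with more derivatives or more powers of $E_{ab}$ need only a substitution in eqs.~(\ref{eq:flux}) and (\ref{eq:energy}). The same invariants give the dissipative phase through 6PN order.

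Our expressions contain all terms linear in $n_E'$, $n_3$ and $\eta_E$ to these orders, but they are not the complete phase. We have not included magnetic or higher multipoles, couplings of the tides to an intrinsic spin, products of finite-size coefficients, or the passage through a resonance. The coefficient $n_E'$ is defined at a fixed renormalization scale. Its running \cite{M3PN,Apo} is compensated by point-mass and static-tide terms at 8PN order and beyond, which we have not computed. At relative 2PN order our coefficients rest on the published results quoted in section \ref{sec:eft}, and they are tested here only at extreme mass ratios.

The argument behind eq.~(\ref{eq:var}) applies to each waveform mode as well as to the total flux. A natural next step is to repeat the matching mode by mode, which would replace the effective Love number used in the radiative sector of effective one body models by a derived expression.

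\end{document}
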